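# Completions of limit groups: profinite coherence and a pro-$p$ counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zalesskii and Zapata proved that the profinite completion of a limit group embeds in an iterated profinite extension of centralizers and is of type $FP_\infty$ over $\mathbb Z_p$. We prove that every finitely generated subgroup of every such iterated extension is of type $FP_\infty$ over $\mathbb Z_p$, and that profinite completions of limit groups are coherent. We also settle the pro-$p$ analogue of their embedding theorem, which they left open. It is false for every $p$.

## 1. Introduction

Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is topological. We write $d(H)$ for the minimal number of generators of $H$, and $h^q(H,M)=\dim_{\mathbb F_p}H^q(H,M)$.

Limit groups are the finitely generated subgroups of iterated extensions of centralizers of free groups [KM]. In the profinite or the pro-$p$ category, start with a free group $G_0$ of finite rank and form
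$$G_{i+1}=G_i\amalg_{C_i}A_i\qquad(0\le i<n),\tag{1}$$
where $A_i$ is free abelian of finite rank and $C_i$ is a procyclic direct factor of $A_i$. In the profinite case $C_i$ must be the normalizer in $G_i$ of each of its nontrivial subgroups. In the pro-$p$ case it must be its own centralizer. The finitely generated subgroups of the groups $G_n$ form, respectively, the class $\mathcal Z$ of Zalesskii–Zapata [ZZ] and the class $\mathcal L_p$ of *pro-$p$ limit groups* of Kochloukova–Zalesskii [KZ].

**Previous results.** Let $\Gamma$ be a limit group. Theorem E of [ZZ] says that $\widehat\Gamma\in\mathcal Z$. Theorem F says that $\widehat\Gamma$ is of type $FP_\infty$ over $\mathbb F_p$ and $\mathbb Z_p$ and has non-positive Euler characteristic. It also computes homology growth, a part later extended by Gutierrez [Gu]. The proof transfers information from $\Gamma$, so it does not reach general finitely generated subgroups of $\widehat\Gamma$. There are structure results for pro-$p$, prosoluble and pro-$\mathcal C$ subgroups [ZZ, Za, LZ1, LZ2], and groups in $\mathcal L_p$ are of type $FP_\infty$ [KZ]. I know of no corresponding finiteness theorem for $\mathcal Z$.

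The pro-$p$ analogue of Theorem E is stated to be unknown in [ZZ, §3]. It holds for orientable surface groups of even genus, and of any genus if $p=2$. In those cases the completion is also residually free pro-$p$ [KZ, KZ′, SZ].

**New results.** The first two theorems strengthen Theorem F.

**Theorem 1.** *Let $G\in\mathcal Z$ and let $p$ be a prime. There is a constant $\kappa$ such that*
$$h^q(H,M)\le\kappa\,d(H)\dim M\qquad(q\ge1)\tag{2}$$
*for every finitely generated $H\le G$ and every finite $\mathbb F_p[[H]]$-module $M$. Every group in $\mathcal Z$ is of type $FP_\infty$ over $\mathbb F_p$ and over $\mathbb Z_p$.*

**Theorem 2.** *If $G$ is the profinite completion of a limit group, then $\kappa$ can be chosen independently of $p$. Every finitely generated $H\le G$ is finitely presented and of type $FP_\infty$ over $\widehat{\mathbb Z}$. Moreover $\sum_q(-1)^qh^q(H,\mathbb F_p)\le0$, unless $H^q(H,\mathbb F_p)=0$ for all $q>0$.*

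The third answers the question about Theorem E.

**Theorem 3.** *For each prime $\ell$ there is a limit group $\Gamma_\ell$ with the following property. For every prime $p\ne\ell$, the pro-$p$ completion of $\Gamma_\ell$ contains a nontrivial element that is killed by every homomorphism to a group in $\mathcal L_p$.*

*Consequently, for every prime $p$, the pro-$p$ completion of the limit group $\Gamma_2*\Gamma_3$ is neither a pro-$p$ limit group nor residually free pro-$p$.*

On the way we prove that pro-$p$ limit groups are residually torsion-free nilpotent. This is left open in [KZ, §4], where they are shown to be residually torsion-free poly-procyclic. We do not extend the homology growth part of Theorem F, and we do not decide whether every group in $\mathcal Z$ is finitely presented.

Section 2 proves Theorems 1 and 2. Its use of a map to $\mathbb Z_p$ is in the spirit of Hillman–Schmidt [HS]. Sections 3–6 are independent of it and prove Theorem 3. Division rings were applied to centralizer extensions by Jaikin-Zapirain [J]. The passage from elementwise to simultaneous conjugacy in Section 5 has discrete analogues, for example [BV]. The semidirect decompositions used below follow [KZ, §4].

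## 2. Finiteness in the class $\mathcal Z$

It suffices to treat $G=G_n$ as in (1). Write $A_i=C_i\times B_i$, and let $r\ge2$ bound the ranks of the $A_i$. The amalgams are proper [ZZ, §2], so they have Mayer–Vietoris sequences [RZ, Prop. 9.2.13]. Hence $\operatorname{cd}G\le r$ and $G$ is torsion-free.

For Theorem 2, embed the limit group $\Gamma$ in a discrete iterated extension of centralizers $\Delta$. The proof of [ZZ, Theorem E] shows that $\widehat\Gamma\le\widehat\Delta$ and that $\widehat\Delta$ has the form (1), with $G_i,C_i,A_i$ the completions of their discrete counterparts. We call $G=\widehat\Delta$ the *limit case*.

**Lemma 2.1.** *There are an open normal subgroup $U\le G$ and a homomorphism $\varphi:U\to\mathbb Z_p$ such that $\ker\varphi\cap gC_ig^{-1}$ has order prime to $p$ for all $g$ and $i$. In the limit case $U$ can be chosen independently of $p$.*

*Proof.* We claim that for each subgroup $P\cong\mathbb Z_p$ there are an open subgroup $V$ and a homomorphism $V\to\mathbb Z_p$ that is nonzero on $V\cap P$.

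First suppose that the ambient group is a free product of finitely many finitely generated torsion-free abelian profinite groups. Take an open normal subgroup $W$ not containing $P$, and put $V=PW$. Some map $V\to\mathbb Z/p$ is nonzero on $P$. By the Kurosh theorem for open subgroups [RZ, Thm. 9.1.9], $V^{\rm ab}$ is torsion-free, so this map lifts to $\mathbb Z_p$. This covers $G_0$.

Now let $P\le G_{i+1}$. If $P$ survives the retraction $G_{i+1}\to G_i$ that kills $B_i$, use induction. Otherwise, for $W$ open and normal in $G_i$, let $\Lambda_W$ be the free product of copies of $B_i$ indexed by $G_i/WC_i$. Every finite quotient map of $G_{i+1}$ factors through some $\Lambda_W\rtimes G_i/W$. So $P$ maps nontrivially into one of the open subgroups $\Lambda_W$, and the previous paragraph applies. This proves the claim.

Apply the claim to the nontrivial Sylow $p$-subgroups of the $C_i$, and take $U$ open, normal and contained in the resulting groups $V$. In the limit case, residual freeness and M. Hall's theorem give a finite-index subgroup of $\Delta$ with a map to $\mathbb Z$ that is nonzero on the $i$th edge group. Its closure serves as $V$ for all $p$.

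If $p$ divides $|C_i|$, conjugation shows that each $U\cap gC_ig^{-1}$ survives some map $U\to\mathbb Z_p$. These subgroups form finitely many $U$-conjugacy classes. A $\mathbb Q_p$-vector space is not a finite union of proper subspaces, so a single $\varphi$ is nonzero on all of them. Since they are procyclic, the lemma follows. ∎

**Lemma 2.2.** *Let $H,B\le G$, let $M$ be a discrete $H$-module, and let $M^\uparrow$ be the coinduced $G$-module. The natural map*
$$H^q(B,M^\uparrow)\longrightarrow\prod_{HgB}H^q(H\cap gBg^{-1},M)$$
*is injective, and its projection to each finite subproduct is surjective.*

*Proof.* For a closed union $Y$ of double cosets, let $M(Y)$ be the $B$-module of continuous $H$-equivariant maps $Y\to M$. Clopen partitions of $H\backslash G/B$ give direct sum decompositions of $M^\uparrow=M(G)$. The direct limit of $M(Y)$ over clopen $Y\supseteq HgB$ is $M(HgB)$, whose cohomology is the indicated factor by Shapiro's lemma.

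Cohomology commutes with direct limits. So a class in the kernel vanishes near every double coset, and is zero by compactness. Likewise, finitely many prescribed components extend to disjoint clopen neighbourhoods. ∎

### Proof of (2)

Suppose first that $H\le U$. Let $J=C(\mathbb Z_p,\mathbb F_p)$, with $U$ acting by translation through $\varphi$. The operator $(tf)(a)=f(a+1)-f(a)$ is surjective and locally nilpotent, with kernel $\mathbb F_p$. For $D\le H$ put $V^q(D,M)=H^q(D,M\otimes J)$. The long exact sequence gives
$$0\to V^{q-1}/tV^{q-1}\to H^q(D,M)\to\ker(t|V^q)\to0.\tag{3}$$
As a $D$-module, $J$ is a nonzero direct sum of copies of $C(\varphi(D),\mathbb F_p)$. By Shapiro's lemma,
$$V^q(D,M)\text{ is a nonempty direct sum of copies of }H^q(D\cap\ker\varphi,M).\tag{4}$$

We use one fact about a locally nilpotent operator $t$ on an $\mathbb F_p$-space $V$ with $\dim\ker t=v<\infty$. The dual of $V$ is a $v$-generator module over $\mathbb F_p[[t]]$, and hence so are all submodules of the dual. Therefore $\dim V/tV\le v$, and the kernel of $t$ on any quotient of $V$ has dimension at most $v$.

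By (4) and Lemmas 2.1 and 2.2, $H^q(C_i,(M\otimes J)^\uparrow)=0$ for $q\ge1$. The Mayer–Vietoris sequences then show that
$$V^q(H,M)=H^q(G,(M\otimes J)^\uparrow)\longrightarrow\bigoplus_iH^q(A_i,(M\otimes J)^\uparrow)\tag{5}$$
is surjective for $q=1$ and bijective for $q\ge2$.

Among the groups $H\cap gA_ig^{-1}$, indexed by $i$ and by double cosets, let $\mathcal A$ be the family of those whose Sylow $p$-subgroup has rank at least 2. For $D\in\mathcal A$ we have $V^1(D,\mathbb F_p)\ne0$ by (4). By (5) and Lemma 2.2, $V^1(H,\mathbb F_p)$ maps onto every finite direct sum of these modules. Hence
$$|\mathcal A|\le\dim\ker\bigl(t|V^1(H,\mathbb F_p)\bigr)\le h^1(H,\mathbb F_p)\le d(H).$$

Put $v^q=\dim\ker(t|V^q(H,M))$. Then $v^1\le h^1(H,M)\le d(H)\dim M$. For $q\ge2$, (4), (5) and Lemma 2.2 embed $V^q(H,M)$ in $\bigoplus_{D\in\mathcal A}V^q(D,M)$. The Koszul complex of the Sylow $p$-subgroup gives $h^q(D,M)\le\binom rq\dim M$. So $v^q\le\binom rq d(H)\dim M$. By (3), $h^q(H,M)\le v^q+v^{q-1}$ for $q\ge2$. Thus, if $H\neq1$,
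$$h^q(H,M)\le2^{r+1}d(H)\dim M\qquad(q\ge0).$$

For general $H\ne1$, put $m=[G:U]$ and $H_0=H\cap U$. Then $1\le d(H_0)\le m\,d(H)$. The Hochschild–Serre spectral sequence gives $h^q(H,M)\le\sum_{j\le q}m^jh^{q-j}(H_0,M)$. As $\operatorname{cd}H\le r$, we obtain (2) with $\kappa=(r+1)(2m)^{r+1}$. In the limit case this is independent of $p$. ∎

### The remaining assertions

*Type $FP_\infty$.* Let $R$ be $\mathbb F_p$, $\mathbb Z_p$ or, in the limit case, $\widehat{\mathbb Z}$. Put $\Lambda=R[[H]]$. A profinite $\Lambda$-module $K$ is $k$-generated if $\dim\operatorname{Hom}_\Lambda(K,M)\le k\dim M$ for all simple $M$. Indeed, $K/\operatorname{rad}K$ is then a quotient of $\Lambda^k$, and the surjection lifts to $K$.

Start with $K_0=R$. Given $0\to K_q\to\Lambda^k\to K_{q-1}\to0$, dimension shifting gives
$$\dim\operatorname{Hom}_\Lambda(K_q,M)\le k\dim M+h^q(H,M).$$
By (2) and induction, every $K_q$ can be taken finitely generated.

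*Finite presentation.* By Lubotzky's criterion [Lu, Thm. 0.3], a finitely generated profinite group $H$ is finitely presented if and only if $h^2(H,M)/\dim M$ is bounded over all primes $p$ and all simple $\mathbb F_p[[H]]$-modules $M$. In the limit case this is given by (2).

*Euler characteristic.* The group $\Delta$ is residually torsion-free nilpotent, so some torsion-free nilpotent quotient of it is injective on the finitely many abelian vertex groups. Let $Q$ be the pro-$p$ completion of this quotient, and let $K=\ker(H\to Q)$. Then $K$ meets each conjugate of each $A_i$ in a group of order prime to $p$. Lemma 2.2 and Mayer–Vietoris give $\operatorname{cd}_pK\le1$.

If $H=K$, the Euler characteristic $\chi$ equals $1-h^1(H,\mathbb F_p)$, and the assertion follows. Otherwise take $K$-coinvariants of a finite projective resolution of $\mathbb F_p$ over $\mathbb F_p[[H]]$. The result is a finite free complex over the local Noetherian domain $\mathbb F_p[[H/K]]$. Its alternating sum of ranks is $\chi$, and its homology is $H_*(K,\mathbb F_p)$. Since $H_0$ has rank 0, we get $\chi=-\operatorname{rank}H_1(K,\mathbb F_p)\le0$. This completes the proofs of Theorems 1 and 2. ∎

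## 3. Cocycles on pro-$p$ towers

A *tower* is a pro-$p$ group $G=G_n$ with a chain $G_0\le\dots\le G_n$ of groups in $\mathcal L_p$, where $G_0$ is free of rank $d\ge1$ and
$$G_{i+1}=\langle G_i,s_i\mid[s_i,C_i]=1\rangle,\qquad C_i=C_{G_i}(c_i),\quad c_i\ne1.$$
Every group in $\mathcal L_p$ embeds in a tower. To see this, adjoin the generators of each $A_i/C_i$ in (1) one at a time, and use that a generator of $C$ has centralizer $A$ in a centralizer extension $G'\amalg_CA$ [KZ, (5.1)]. We also use that soluble groups in $\mathcal L_p$ are abelian [KZ, Cor. 5.5].

From now on, *nilpotent quotient* means torsion-free nilpotent quotient. These form a directed set, and $\bar g$ denotes the image of $g$ in the quotient under discussion. For such a quotient $Q$, the ring $\Omega(Q)=\mathbb Z_p[[Q]]$ is a Noetherian domain. Let $D(Q)$ be its division ring of fractions.

**Lemma 3.1.** *Let $Q\to Q'$ be an epimorphism of finitely generated torsion-free nilpotent pro-$p$ groups.*

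(a) *For a finitely generated $\Omega(Q)$-module $M$, we have $\dim D(Q)\otimes M\le\dim D(Q')\otimes M$.*

(b) *Suppose that $g,g'\in Q$ are conjugate in $D(Q)^\times$ and that the image of $g$ is central in $Q'$. Then $g$ and $g'$ have the same image in $Q'$.*

*Proof.* By induction we may assume that the kernel is central and procyclic, generated by $t$, provided we show for (b) that conjugacy in $D(Q)^\times$ descends to $D(Q')^\times$. The element $t-1$ is central, and $\Omega(Q)/(t-1)=\Omega(Q')$ is a domain. So the $(t-1)$-adic order extends to a discrete valuation on $D(Q)$ with residue ring $D(Q')$. Part (a) is Nakayama's lemma over the valuation ring. For (b), multiply the conjugating element by a power of $t-1$ to make it a unit, and reduce. ∎

Every $g\in Q\setminus\{1\}$ has nontrivial central image in some such $Q'$. Therefore:

> $(*)$ If $g\ne1$, no nonempty product of elements of $Q$ conjugate to $g$ in $D(Q)^\times$ equals $1$. In particular, $g$ is not conjugate to $g^{-1}$ in $D(Q)^\times$.

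Call a nilpotent quotient $Q$ of a tower $G$ *admissible* if all $\bar c_i\ne1$. Let $I_G\subset\mathbb Z_p[[G]]$ be the augmentation ideal, and put
$$Z_Q=\operatorname{Hom}_{\mathbb Z_p[[G]]}(I_G,D(Q)).$$
This is a right $D(Q)$-space. We write $\delta(g)$ for $\delta(g-1)$, so that $\delta(gh)=\delta(g)+\bar g\delta(h)$. The $\Omega(Q)$-valued elements are exactly the continuous cocycles $G\to\Omega(Q)$. Since $I_G$ is finitely generated, every element becomes $\Omega(Q)$-valued after multiplication by a nonzero scalar.

Let $*$ be the anti-involution of $\Omega(Q)$ that inverts group elements. For a cocycle $x$ put $x^\dagger(g)=x(g^{-1})^*$. Then $x^\dagger(gh)=x^\dagger(h)+x^\dagger(g)\bar h$, and $x^\dagger$ vanishes exactly where $x$ does. Write
$$[g;x,y,z]=\begin{pmatrix}1&y&z\\0&g&x\\0&0&1\end{pmatrix}.$$
These matrices, with $g\in Q$ and $x,y,z\in\Omega(Q)$, form a pro-$p$ group $\mathcal H(Q)$.

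**Lemma 3.2.** *Let $Q$ be admissible. Then $\dim Z_Q=d$. After multiplication by a nonzero scalar, every element of $Z_Q$ is the entry $x$ of a homomorphism*
$$\rho:G\to\mathcal H(Q),\qquad\rho(g)=[\bar g;x(g),x^\dagger(g),z(g)].$$

*Proof.* If $g$ commutes with $c$, then $(\bar c-1)\delta(g)=(\bar g-1)\delta(c)$. Thus
$$\bar c\ne1\text{ and }\delta(c)=0\ \Longrightarrow\ \delta\text{ vanishes on the centralizer of }c.\tag{6}$$
So evaluation on a basis of $G_0$ is an injection $Z_Q\to D(Q)^d$. It suffices to realize a nonzero multiple of each $d$-tuple by some $\rho$. On the free group $G_0$ this is immediate.

Suppose $\rho$ is defined on $G_i$, and put $c=c_i$. For $0\ne\lambda\in\Omega(Q)$ we may compose $\rho$ with the endomorphism $[g;x,y,z]\mapsto[g;x\lambda,\lambda^*y,\lambda^*z\lambda]$. By the Ore condition we can thereby arrange that $x(c)=(1-\bar c)\xi$ with $\xi\in\Omega(Q)$.

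Put $T=[1;\xi,-\xi^*,0]$. Then $T^{-1}\rho(c)T=[\bar c;0,0,z_0]$ for some $z_0$. Any matrix in $\mathcal H(Q)$ commuting with this one has $x=y=0$. Hence $T^{-1}\rho(C_i)T$ commutes with $[\bar s_i;0,0,0]$. We can therefore extend $\rho$ by setting $\rho(s_i)=T[\bar s_i;0,0,0]T^{-1}$. The identity $y=x^\dagger$ holds at $s_i$, and so on $G_{i+1}$. ∎

Call $\lambda_1,\lambda_2\in I_G$ *independent over* an admissible $Q$ if their images in $D(Q)\otimes I_G$ are linearly independent. Equivalently, the values of $\delta\in Z_Q$ on them can be prescribed arbitrarily.

**Lemma 3.3.** *Independence over $Q$ implies independence over every larger nilpotent quotient.*

*Proof.* Let $M$ be the quotient of $I_G$ by the submodule generated by $\lambda_1,\lambda_2$. By Lemma 3.2, independence over an admissible $Q$ means that $\dim D(Q)\otimes M\le d-2$. Apply Lemma 3.1(a). ∎

## 4. Cocycles detect noncommuting pairs

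**Proposition 4.1.** *Let $G$ be a tower.*

(a) *$G$ is residually torsion-free nilpotent.*

(b) *If $a,b\in G$ do not commute, then $a-1$ and $b-1$ are independent over all sufficiently large nilpotent quotients.*

*Proof.* For (b) it suffices to find an admissible $Q$ in which $\langle a,b\rangle$ has nontrivial image, together with
$$g\in\langle a,b\rangle,\quad\delta\in Z_Q\quad\text{such that}\quad\bar g=1,\quad\delta(g)\ne0.\tag{7}$$
Indeed, $\delta$ and the cocycle $h\mapsto\bar h-1$ then have linearly independent restrictions to $\langle a,b\rangle$, and Lemma 3.3 applies.

We induct on the length of the tower. If $G$ is free, (a) is Magnus's theorem. For (b), let $g=[a,b]\in\gamma_m(G)\setminus\gamma_{m+1}(G)$ and $Q=G/\gamma_m(G)$. Then $\bar a\neq 1$. The Fox derivatives embed $\gamma_m(G)^{\rm ab}$ in $\Omega(Q)^d$, which gives (7).

Now let $G=\langle G',s\mid[s,C]=1\rangle$ with $C=C_{G'}(c)$, and assume the proposition for $G'$.

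**Step 1: leading terms.** By the universal properties, $G=N\rtimes G'$, where $N$ is free pro-$p$ on the profinite space $X=G'/C$, with generators $s_{\gamma C}=\gamma s\gamma^{-1}$. Taking the limit of the Magnus isomorphisms over the finite quotients $Y$ of $X$ gives
$$\mathbb Z_p[[N]]=\prod_{j\ge0}\mathbb Z_p[[X^j]],\qquad s_x=1+[x].$$
For $1\ne g\in N$, let $\mu_g$ be the first nonzero component of $g-1$, and let $m=\deg g$ be its degree. We regard $\mu_g$ as a $\mathbb Z_p$-valued measure on $X^m$. Its push-forward to each $Y^m$ is a Lie polynomial. This has two consequences.

- **(L1)** Reversing the coordinates multiplies $\mu_g$ by $(-1)^{m-1}$, as it does every Lie polynomial of degree $m$.
- **(L2)** If $m\ge2$, the support of $\mu_g$ contains a point with $x_1\ne x_m$.

For (L2), the least word of a nonzero homogeneous Lie polynomial is a Lyndon word [Re, Thm. 5.1], and a Lyndon word of length at least 2 has different first and last letters.

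**Step 2: nilpotent quotients.** Call $f\in C(X,\mathbb Q_p)$ *polynomial* if its $G'$-translates span a finite-dimensional unipotent representation. The polynomial functions form an algebra containing the constants.

They also separate points. Distinct cosets $\gamma C$ give distinct elements $\gamma c\gamma^{-1}$, which by induction stay distinct in some nilpotent quotient of $G'$. The coordinates of $\gamma C\mapsto\operatorname{Ad}(\bar\gamma)\log\bar c$ in the Lie algebra of that quotient are polynomial. By the non-archimedean Stone–Weierstrass theorem [Ka], polynomial functions are therefore dense in $C(X,\mathbb Q_p)$.

Let $E$ be a finite-dimensional $G'$-invariant space of polynomial functions, and let $e_x\in E^*$ be evaluation at $x$. For a measure $\mu$ on $X^j$ put
$$\mu^E=\int e_{x_1}\otimes\dots\otimes e_{x_j}\,d\mu.$$
By density, if $\mu\ne0$ then $\mu^E\ne0$ for all large $E$. Each $\mu_g^E$ is a Lie tensor, as one sees by approximating $x\mapsto e_x$ by locally constant maps.

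Fix $m\ge2$. Let $S$ be the tensor algebra of $E^*$ modulo all tensors of degree greater than $m$ and all Lie tensors of degree $m$. The rule $s_x\mapsto\exp e_x$ defines a $G'$-equivariant homomorphism $\iota:N\to S^\times$, with $\iota(g)=1+\mu_g^E+\text{higher terms}$. Thus $\iota(g)=1$ if $\deg g\ge m$, while $\iota(g)\ne1$ if $\deg g<m$ and $E$ is large.

Let $Q'$ be a nilpotent quotient of $G'$ through which the action on $E$ factors. As this action is unipotent, such $Q'$ exist, and
$$Q=\iota(N)\rtimes Q'\tag{8}$$
is a nilpotent quotient of $G$. These quotients separate the elements of $N$, which proves (a).

**Step 3: choice of a cocycle on $G'$.** If the images of $a,b$ in $G'$ do not commute, (b) follows by pulling back cocycles from $G'$, over a quotient large enough that $\bar c\neq1$.

Otherwise the derived subgroup of $\langle a,b\rangle$ lies in $N$. It is nonabelian, because soluble groups in $\mathcal L_p$ are abelian. Choose $g_1,g_2$ in it with $g=[g_1,g_2]\ne1$. Put $\mu=\mu_g$ and $m=\deg g$, so that $m>\deg g_1\ge1$.

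By (L2), the support of $\mu$ has a point whose first and last coordinates are $\gamma C$ and $\gamma\gamma'C$, with $\gamma'\notin C$. Apply the inductive hypothesis to $c$ and $\gamma'$. We obtain an admissible quotient $Q_1$ of $G'$ with $\bar c\ne1$, and a cocycle $\delta_1:G'\to\Omega(Q_1)$ with $\delta_1(c)=0\ne\delta_1(\gamma')$. By (6), $\delta_1$ is a function on $X$, and it takes different values at $\gamma C$ and $\gamma\gamma'C$.

Choose a continuous linear functional $\pi_1:\Omega(Q_1)\to\mathbb Z_p$ that distinguishes these values. The function $\pi_1\delta_1(x_m)-\pi_1\delta_1(x_1)$ is nowhere zero near our support point, so its product with $\mu$ is a nonzero measure. Let $\sigma:X\to G'$ be a continuous section. By density there are $\mathbb Z_p$-valued polynomial functions $f_1,\dots,f_m$ such that
$$\lambda=\int f_1(x_1)\cdots f_m(x_m)\bigl(\sigma(x_m)-\sigma(x_1)\bigr)\,d\mu\ \in I_{G'}$$
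satisfies $\delta_1(\lambda)\ne0$. Since $\delta_1(c)=0$ and $\bar c\neq1$, the elements $c-1$ and $\lambda$ are independent over $Q_1$.

Choose $E$ containing the $f_j$ and so large that $\iota(g_1)\ne1$. Choose $Q'$ in (8) larger than $Q_1$. By Lemma 3.3 there is a cocycle $\delta:G'\to\Omega(Q')$ with $\delta(c)=0\ne\delta(\lambda)$. Choose a continuous functional $\pi:\Omega(Q')\to\mathbb Z_p$ with $\pi\delta(\lambda)\ne0$, and put $f=\pi\delta:X\to\mathbb Z_p$. Pairing with $f_1\otimes\dots\otimes f_m$ shows that
$$(f(x_m)\mu)^E\ne(f(x_1)\mu)^E.\tag{9}$$

**Step 4: verification of (7).** The quotient $Q$ in (8) is admissible, $\bar g_1\ne1$ and $\bar g=1$. Since $\delta$ vanishes on $C$, it extends to a cocycle $G\to\Omega(Q)$ with $\delta(s)=0$. Then $\delta(s_x)=(1-\bar s_x)\delta(x)$.

Define the continuous left $N$-equivariant map $\Pi:\Omega(Q)\to S$ by $\Pi(n\omega)=n\pi(\omega)$ for $n\in\iota(N)$ and $\omega\in\Omega(Q')$. We have
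$$\Pi\delta([x_1]\cdots[x_j])=-(\exp e_{x_1}-1)\cdots(\exp e_{x_j}-1)f(x_j).$$
So $\Pi\delta(g)$ is the class of $-(f(x_m)\mu)^E$ modulo Lie tensors.

If this class were zero, reversal would multiply $(f(x_m)\mu)^E$ by $(-1)^{m-1}$. By (L1), reversal takes it to $(-1)^{m-1}(f(x_1)\mu)^E$. This contradicts (9). Hence $\delta(g)\ne0$. ∎

## 5. From elementwise to simultaneous conjugacy

**Lemma 5.1.** *Let $D$ be a division ring, and let $A\in D^\times$ have infinite order and not be conjugate to $A^{-1}$. Suppose that $x,y\ne0$ and that*
$$z+y(A^k-g)^{-1}x=z'+y'(A^k-g')^{-1}x'\qquad(k=0,1,2,3),$$
*all the inverses being defined. Then $z'=z$, and some $\omega\in D^\times$ commuting with $A$ satisfies*
$$g'=\omega g\omega^{-1},\qquad x'=\omega x,\qquad y'=y\omega^{-1}.$$

*Proof.* Put $e=1-g$, $\xi=e^{-1}x$ and $\eta=ye^{-1}$, and similarly with primes. For $k=1,2,3$ put $u_k=(1-A^k)^{-1}$. The difference between the left sides for $k$ and for $0$ is
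$$y(A^k-g)^{-1}(1-A^k)e^{-1}x\ne0,$$
and its inverse is $\xi^{-1}(u_k-e^{-1})\eta^{-1}$. It follows that $x',y'\ne0$. With $\omega=\xi'\xi^{-1}$ and $\nu=\eta^{-1}\eta'$ we get
$$\omega(u_k-e^{-1})\nu=u_k-e'^{-1}.\tag{10}$$
Hence $\omega(u_k-u_1)\nu=u_k-u_1$ for $k=2,3$. So $\omega$ commutes with
$$(u_3-u_1)(u_2-u_1)^{-1}=1+(1+A+A^{-1})^{-1},$$
and therefore with $A+A^{-1}$. For $w=\omega A-A\omega$ this gives $wA=A^{-1}w$, so $w=0$ by hypothesis.

Now $\nu=\omega^{-1}$, and (10) gives $e'=\omega e\omega^{-1}$. The formulas for $g',x',y'$ follow. The equation for $k=0$ gives $z'=z$. ∎

**Proposition 5.2.** *Let $F$ be an abstract group with a finite generating set containing $A$ and $b$, and let $\alpha\in\operatorname{Aut}F$ fix $A$. Let $f:F\to G$ be a homomorphism to a tower such that*

- *$f(A)$ and $f(b)$ do not commute;*
- *$f(u)$ and $f(\alpha u)$ are conjugate in $G$ whenever $u$ has length at most 7.*

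*Then for every sufficiently large nilpotent quotient $Q$ of $G$ there is $\omega\in D(Q)^\times$ such that $\overline{f(\alpha u)}=\omega\,\overline{f(u)}\,\omega^{-1}$ for all $u\in F$.*

*Proof.* We suppress $f$. By Proposition 4.1, for large $Q$ the elements $A-1$ and $b-1$ are independent, and every word of length at most 7 that is nontrivial in $G$ is nontrivial in $Q$. Lemma 3.2 gives $\rho:G\to\mathcal H(Q)$ with $x(A)=0\ne x(b)$ and $y=x^\dagger$. In particular $\rho(A)=[\bar A;0,0,\zeta]$ for some $\zeta$.

For $M=[g;x,y,z]$ with $g\ne1$, put
$$\tau(M)=z+y(1-g)^{-1}x\in D(Q).$$
This is the unique scalar such that $(M-1)v=(\tau,0,0)^{\mathsf T}$ for some column $v$ over $D(Q)$ with last coordinate 1. Matrices in $\mathcal H(Q)$ preserve the last coordinate and fix $(\tau,0,0)^{\mathsf T}$. So $\tau$ is invariant under conjugation.

Call $u\in F$ *good* if $x(u)\ne0$, or equivalently $y(u)\ne0$. Let $u$ be good of length at most 4, and let $0\le k\le3$. Then $A^{-k}u$ is good and has length at most 7. So it and its conjugate $A^{-k}\alpha(u)$ are nontrivial in $Q$. Matrix multiplication gives
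$$\tau\rho(A^{-k}u)=-k\zeta+z(u)+y(u)(\bar A^k-\bar u)^{-1}x(u),$$
and the value is unchanged when $u$ is replaced by $\alpha u$. By $(*)$, Lemma 5.1 applies. It gives $\omega_u$ commuting with $\bar A$ such that
$$\overline{\alpha u}=\omega_u\bar u\omega_u^{-1},\quad x(\alpha u)=\omega_ux(u),\quad y(\alpha u)=y(u)\omega_u^{-1},\quad z(\alpha u)=z(u).\tag{11}$$

Now let $u$ be good of length at most 2. Since $x(bAu)-x(bu)=\bar b(\bar A-1)x(u)\ne0$, the word $bA^ju$ is good for some $j\in\{0,1\}$. We have
$$z(bA^ju)=z(b)+j\zeta+z(u)+y(b)\bar A^jx(u).$$
Compare this with the same identity for $\alpha b$ and $\alpha u$, using (11) for $b$, $u$ and $bA^ju$. We obtain
$$y(b)\bar A^jx(u)=y(b)\omega_b^{-1}\bar A^j\omega_ux(u),$$
so $\omega_u=\omega_b$.

For each generator $t$, either $t$ or $tb$ is good. So the good words of length at most 2 generate $F$, and $\omega=\omega_b$ is as required. ∎

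## 6. Proof of Theorem 3

### The group $\Gamma_\ell$

Let $F_0$ be the discrete free group on $a,b$. Define $\theta:F_0\to\mathbb Z/\ell$ by $\theta(a)=1$ and $\theta(b)=0$. Its kernel $F$ has the basis
$$A=a^\ell,\qquad b_i=a^iba^{-i}\quad(0\le i<\ell).$$
Put $\alpha(u)=aua^{-1}$ for $u\in F$.

Consider the centralizers in $F_0$ of the nontrivial words of length at most 7 in this basis. Let $\langle c_1\rangle,\dots,\langle c_m\rangle$ represent the $F_0$-conjugacy classes of those centralizers that are contained in $F$. They are pairwise nonconjugate maximal cyclic subgroups, so
$$\Delta=\langle F_0,s_1,\dots,s_m\mid[s_i,c_i]=1\rangle$$
is an iterated extension of centralizers. Extend $\theta$ to $\Delta$ by $\theta(s_i)=1$, and define
$$\Gamma_\ell=\ker(\theta:\Delta\to\mathbb Z/\ell).$$
This has finite index in $\Delta$, so it is a limit group. It contains $F$.

Let $u\in F$ have length at most 7. By construction, and because $\ell$ is prime, $u$ commutes with some $t\in\Delta$ with $\theta(t)=1$. Hence
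$$\alpha(u)=(at^{-1})u(at^{-1})^{-1},\qquad at^{-1}\in\Gamma_\ell.\tag{12}$$

**Lemma 6.1.** *The pro-$p$ completion of $F$ embeds in that of $\Gamma_\ell$.*

*Proof.* Let $W\lhd F$ have $p$-power index. We need a map from $\Gamma_\ell$ to a finite $p$-group whose kernel meets $F$ inside $W$. Shrinking $W$, assume that $W\lhd F_0$. Write $\bar F_0=F_0/W$ and $\bar F=F/W$. Choose a finite $p$-group quotient $h\mapsto h_R$ of $F_0$, with image $R$, in which the order of each $c_i$ is divisible by the exponent of $\bar F$.

In the wreath product $\bar F_0^{\,R}\rtimes R$, let $B$ consist of the pairs $(\psi,r)$ for which $\theta\circ\psi$ is constant. This constant defines a homomorphism $B\to\mathbb Z/\ell$ whose kernel is the $p$-group $\bar F\wr R$. Map $F_0$ to $B$ by $h\mapsto(\bar h,h_R)$, viewing $\bar h$ as a constant function.

For $c=c_i$, define $\psi:R\to\bar F$ by $\psi(c_R^jr)=\bar c^{\,j}$, where $r$ runs through representatives of the cosets $\langle c_R\rangle r$. This is well defined by the choice of $R$, and
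$$(\bar c,c_R)=\psi\,(1,c_R)\,\psi^{-1}.$$
So the image of $c$ commutes with $\psi(\bar a,1)\psi^{-1}$, and we send $s_i$ to this element. The resulting map $\Delta\to B$ is compatible with the maps to $\mathbb Z/\ell$. Its restriction $\Gamma_\ell\to\bar F\wr R$ has the required property. ∎

### The element that is always killed

Fix $p\ne\ell$. Let $P$ be the pro-$p$ completion of $\Gamma_\ell$, and let $H\le P$ be that of $F$. Since $\ell$ is a unit in $\mathbb Z_p$, the element $A^{1/\ell}$ exists in $H$. The automorphism $\alpha$ extends to $H$ and fixes $A^{1/\ell}$, and $\alpha^\ell$ is conjugation by $A$. Therefore
$$\beta(h)=A^{-1/\ell}\alpha(h)A^{1/\ell}$$
satisfies $\beta^\ell=1$. Put
$$k=b^{-1}\beta(b)=b_0^{-1}A^{-1/\ell}b_1A^{1/\ell},\qquad w=[[A,b],k].$$
Replacing $b_1$ by $k$ gives another basis of the free pro-$p$ group $H$. So $w\ne1$ in $P$.

Let $f:P\to G$ be a homomorphism to a tower. We show that $f(w)=1$. This is clear if $f(A)$ and $f(b)$ commute, so assume that they do not.

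By (12) and Proposition 5.2, for every large nilpotent quotient $Q$ of $G$ there is $\omega\in D(Q)^\times$ with $\omega\bar h=\overline{\alpha h}\,\omega$ for all $h\in F$. Write $\omega=u^{-1}v=v'u'^{-1}$ with $u,v,u',v'\in\Omega(Q)$. The equation becomes $v\bar hu'=u\,\overline{\alpha h}\,v'$, so by continuity it holds for all $h\in H$.

Thus conjugation by $\bar A^{-1/\ell}\omega$ induces $\beta$ on the image of $H$. In particular the images of all $\beta^j(k)$ are conjugate in $D(Q)^\times$. But
$$k\,\beta(k)\cdots\beta^{\ell-1}(k)=b^{-1}\beta^\ell(b)=1.$$
By $(*)$, $\bar k=1$. This holds for all large $Q$, so $f(k)=1$ by Proposition 4.1(a). Hence $f(w)=1$. Every group in $\mathcal L_p$ embeds in a tower, so the first assertion of Theorem 3 is proved.

Finally, given $p$, choose $\ell\in\{2,3\}$ different from $p$. The pro-$p$ completion of $\Gamma_\ell$ is a retract of that of $\Gamma_2*\Gamma_3$. Free pro-$p$ groups of finite rank lie in $\mathcal L_p$, so the second assertion follows. ∎
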